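\documentclass[reqno,centertags,10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\T}{\mathbb T}\newcommand{\K}{\mathbb K}
\newcommand{\mH}{\mathrm H}\newcommand{\mL}{\mathrm L}\newcommand{\mW}{\mathrm W}
\newcommand{\ee}{\mathrm e}\newcommand{\cQ}{\mathcal Q}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cU}{\mathcal U}\newcommand{\cY}{\mathcal Y}
\newcommand{\bg}{\mathbf g}\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
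\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The ground-state degeneracy of interacting fermions in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest possible ground-state multiplicity of
\[
H_N(v,w)=-\Delta+\sum_{i\ne j}w(x_i,x_j)+\sum_j v(x_j)\quad\text{on }\bigwedge^N\mL^2(0,1)
\]
for every $N$ and every boundary condition $\Psi|_{x_k=0}=\alpha\Psi|_{x_k=1}$, $\alpha\in\C\setminus\{0\}$. Carvalho Corso proved non-degeneracy under the parity condition $(-1)^{N-1}\alpha>0$. For two particles, we prove non-degeneracy whenever $\operatorname{Re}\alpha\le0$. The multiplicity is at most two for the other non-real $\alpha$ and at most three for $\alpha>0$, and these bounds are attained. For $N\ge3$, arbitrarily large multiplicities occur as soon as the parity condition fails, even with smooth $v$ and a smooth interaction $w(x-y)$. Under the parity condition, and for local boundary conditions, we extend the non-degeneracy theorem to all potentials that preserve the form domain, and we characterize when the ground-state energy increases strictly with the Dirichlet set.
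\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper asks how degenerate the ground-state of
\[
H_N(v,w)=-\Delta+\sum_{i\ne j}^Nw(x_i,x_j)+\sum_{j=1}^Nv(x_j)
\]
can be, when the operator acts on antisymmetric functions of $N$ variables in $(0,1)$. We allow distributional potentials and all boundary conditions $\Psi|_{x_k=0}=\alpha\Psi|_{x_k=1}$. For $|\alpha|=1$, this describes spinless fermions on a ring threaded by a magnetic flux.

Carvalho Corso \cite{Cor25} proved that the ground-state is unique and almost everywhere non-zero for local boundary conditions, and for non-local ones with $(-1)^{N-1}\alpha>0$. The proof orders the particles, as in Girardeau's Bose--Fermi map \cite{Gir60}, and applies a Perron--Frobenius theorem. The result is a basic ingredient of the rigorous density functional theory in \cite{Cor26a}. The same parity condition singles out the flux of lowest energy \cite{Leg91,WFK+08}. Without interaction, Sturm--Liouville theory covers the remaining $\alpha$: the ground-state is simple for non-real $\alpha$ and at most double for real $\alpha$. We know of no earlier multiplicity bound for interacting systems outside the parity condition.

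Much more is known for a single particle in higher dimensions. Cheng \cite{Che76} bounded eigenvalue multiplicities on surfaces, and Helffer, M.~and T.~Hoffmann-Ostenhof and Owen \cite{HHOO99} bounded the ground-state multiplicity in planar domains with half-integer fluxes. Both works use nodal lines of real functions. In the other direction, Colin de Verdi\`ere \cite{CdV86,CdV88} produced arbitrary multiplicities in dimension at least three, and Colin de Verdi\`ere and Torki \cite{CT93} did so on surfaces with a magnetic field. Those constructions vary the geometry or the fields freely. In our problem the flux is fixed and arbitrary, and the potential must be a sum of one- and two-body terms.

Our contributions are the following.
\begin{enumerate}[label=(\roman*)]
\item For two particles we find the sharp multiplicity bound for every $\alpha$. In particular, non-degeneracy extends from the half-line $\alpha<0$ to the half-plane $\operatorname{Re}\alpha\le0$, and no further.
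\item For three or more particles we show that the parity condition is necessary for \emph{any} bound on the multiplicity.
\item We extend both non-degeneracy theorems of \cite{Cor25} to the largest class of potentials compatible with their form domains, and prove non-vanishing up to sets of zero capacity.
\item We replace the topological assumption in the monotonicity theorem of \cite{Cor25} by a necessary and sufficient condition, which settles a problem raised there.
\end{enumerate}

\section{Main Results}

\subsection{Notation}
Let $I=(0,1)$, $I_N=I^N$, $\T=\R/\Z$ and $\mathcal H_N=\bigwedge^N\mL^2(I)$. As in \cite{Cor25}, $\mathcal V$ is the space of real functionals in the dual of $\mH^1(I)$, and $\mathcal W$ is the space of real functionals in $\mW^{-1,q}(I_2)=\mW^{1,q'}(I_2)^*$ for some $q>2$. For $v\in\mathcal V$ and $w\in\mathcal W$ we set
\[
\mathfrak a_{v,w}(\Psi,\Phi)=\int_{I_N}\overline{\nabla\Psi}\cdot\nabla\Phi+N\,v\Big(\int\overline\Psi\Phi\,dx_2\cdots dx_N\Big)+N(N-1)\,w\Big(\int\overline\Psi\Phi\,dx_3\cdots dx_N\Big).
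\]
The last two terms are form-bounded on $\mH^1(I_N)$ with relative bound zero \cite[Appendix A]{Cor25}.

For $\alpha\in\C\setminus\{0\}$, let $\mH^1_\alpha(I_N)$ consist of the $\Psi\in\mH^1(I_N)$ with $\Psi|_{x_k=0}=\alpha\Psi|_{x_k=1}$ for all $k$. We denote by $H_N^\alpha(v,w)$ the operator with form $\mathfrak a_{v,w}$ on $\mH^1_\alpha(I_N)\cap\mathcal H_N$, and put
\begin{equation}\label{eq:theta}
\beta=(-1)^{N-1}\alpha,\qquad\theta=|\arg\beta|\in[0,\pi],\qquad\hat\alpha=\alpha/|\alpha|.
\end{equation}
The parity condition is $\theta=0$. Complex conjugation exchanges $\alpha$ and $\overline\alpha$, so in the proofs we assume $\beta=|\alpha|\ee^{-i\theta}$.

For a Borel set $\Gamma\subset\partial I_N$, let $\cQ_N(\Gamma)$ consist of the functions in $\mH^1(I_N)\cap\mathcal H_N$ whose trace vanishes a.e.\ on $\Gamma$, and let $\cQ_N^\alpha(\Gamma)=\cQ_N(\Gamma)\cap\mH^1_\alpha(I_N)$. We write $\Gamma_N$ for the union of the images of $\Gamma$ under permutations of the coordinates. Quasi-everywhere (q.e.) means outside a set of zero $\mH^1$-capacity, and refers to quasi-continuous representatives.

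\subsection{Main results}
Our first theorem covers all particle numbers and all $\alpha$.

\begin{theorem}[Maximal degeneracy]\label{thm:main}
Let $N\in\N$ and $\alpha\in\C\setminus\{0\}$. The supremum over $v\in\mathcal V$ and $w\in\mathcal W$ of the ground-state multiplicity of $H_N^\alpha(v,w)$ is
\[
\begin{array}{c|cccc}
&\theta=0&0<\theta\le\pi/2&\pi/2<\theta<\pi&\theta=\pi\\\hline
N=1&1&1&1&2\\
N=2&1&1&2&3\\
N\ge3&1&\infty&\infty&\infty
\end{array}
\]
The finite values are attained by smooth potentials, and for $N\le2$ every ground-state is non-zero almost everywhere.

If $N\ge3$ and $\theta\ne0$, then for every $m\ge2$ there are $v\in C_c^\infty(I;\R)$ and a smooth, real, even, $1$-periodic function $w$ such that $H_N^\alpha(v,w(x-y))$ has a ground-state of multiplicity exactly $m$.
\end{theorem}

\begin{remark}[Comparison with earlier results]
The first column is due to \cite{Cor25}, and the first row is classical. The other six entries are the new ones. For example, two fermions with periodic boundary conditions can have three ground-states but not four, whereas four fermions can have arbitrarily many. For $N\ge3$ and $\theta\ne0$, we do not decide whether ground-states with distributional potentials can vanish on sets of positive measure.
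\end{remark}

The next theorem strengthens the first column and includes local boundary conditions. By a \emph{potential} on a form domain $\cQ$ we mean a Hermitian form $\mathfrak v$ on $\cQ$ such that $\mathfrak v(\Psi,\Phi)$ depends only on the product $\overline\Psi\Phi$.

\begin{theorem}[Non-degeneracy for general potentials]\label{thm:PF}
Let $\cQ=\cQ_N(\Gamma)$, or let $\cQ=\cQ_N^\alpha(\Gamma)$ with $\theta=0$. Let $\mathfrak v$ be a potential such that $\mathfrak a(\Psi,\Phi)=\int\overline{\nabla\Psi}\cdot\nabla\Phi+\mathfrak v(\Psi,\Phi)$ is closed and semibounded on $\cQ$. Then the associated operator has a unique ground-state $\Psi$, up to a constant factor.

If $\Psi$ vanishes q.e.\ on a Borel set $Y\subset\overline{I_N}$, then so does every function in $\cQ$. In particular, $\Psi\neq0$ q.e.\ in $I_N$ outside the hyperplanes $x_i=x_j$.
\end{theorem}

\begin{remark}[The class of potentials]
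The hypothesis says only that the form defines a semibounded operator with form domain $\cQ$. Neither a pair structure nor approximability by bounded functions is required. For instance, Hardy's inequality shows that the repulsions $|x-y|^{-s}$ with $3/2\le s\le2$ are covered, including the Calogero interaction. They do not belong to $\mathcal W$, as one sees by testing with a bump of width $\delta$ at distance $\delta$ from the diagonal.
\end{remark}

\begin{theorem}[Strict monotonicity]\label{thm:mono}
In the setting of Theorem~\ref{thm:PF}, let $\cQ'\subset\cQ$ be obtained by replacing $\Gamma$ with a Borel set $\Gamma'\supset\Gamma$. The lowest eigenvalues of $\mathfrak a$ on these spaces satisfy
\[
\lambda_1(\Gamma)<\lambda_1(\Gamma')\quad\text{if and only if}\quad\cQ'\ne\cQ.
\]
\end{theorem}

\begin{remark}[On the criterion]
For local boundary conditions, $\cQ'\ne\cQ$ whenever $\Gamma'\setminus\overline{\Gamma_N}$ has positive surface measure, even if its interior is empty. For non-local conditions the gluing matters: if $N=1$, then $\Gamma=\{0\}$ and $\Gamma'=\{0,1\}$ give the same space. The hypothesis in the non-local part of \cite[Theorem 2.7]{Cor25} should therefore be read modulo this gluing.
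\end{remark}

\subsection{Outline of the proofs}
Theorems~\ref{thm:PF} and~\ref{thm:mono} are proved in Section~\ref{sec:PF}. They follow from the simplex reduction of \cite{Cor25} and a logarithmic Caccioppoli estimate. This type of estimate is well known for singular potentials \cite{BP03,JMV12}. See also \cite{Cor26b} for a potential-theoretic treatment of non-interacting systems.

The upper bounds in Theorem~\ref{thm:main} are proved in Section~\ref{sec:upper}. Two particles on a ring move in a M\"obius strip, and a basis of ground-states maps this strip to a sphere. We show that the boundary has length at most $2\theta$ in the pulled-back metric. Otherwise the energy could be lowered by collapsing part of the strip onto a shortest closed curve. On the other hand, $d$ ground-states allow us to make this length arbitrarily close to $(d-1)\pi$ or larger. The treatment of shortest curves follows a classical idea of Morse and Hedlund \cite{Hed32}.

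The examples are built in Section~\ref{sec:examples}. We follow Colin de Verdi\`ere's strategy of transferring a stable multiplicity from a graph \cite{CdV86,CdV88}. The additional point is that, for $N\ge3$, a generic graph in configuration space is determined up to finitely many points by its two-particle projections. A pair potential can therefore confine the system to that graph.

\section{Background}

\subsection{Reduction to the simplex}
Let $S_N=\{0<x_1<\dots<x_N<1\}$. The following is contained in \cite[Sections 4.2 and 4.3]{Cor25}, where the proof does not use that $\alpha$ is real.

\begin{lemma}[Simplex reduction]\label{lem:simplex}
The map $\Psi\mapsto\sqrt{N!}\,\Psi|_{S_N}$ preserves the $\mL^2$- and $\mH^1$-norms. It maps $\cQ_N(\Gamma)$ onto the space of $u\in\mH^1(S_N)$ that vanish on the faces $x_j=x_{j+1}$ and on $\Gamma_N\cap\partial S_N$. It maps $\cQ_N^\alpha(\Gamma)$ onto the subspace where, in addition, $u(0,x')=\beta u(x',1)$.
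\end{lemma}

\subsection{Elliptic equations in the plane}
Below, $a$ is a measurable function bounded above and below by positive constants, and solutions are real weak solutions.

\begin{lemma}[Harnack's inequality \cite{Ser64}]\label{lem:harnack}
Let $b\in\mL^q$ and $c\in\mL^p$ with $q>2$ and $p>1$. Solutions of $-\dv(a\nabla h+bh)+b\cdot\nabla h+ch=0$ in a planar domain are continuous. A non-negative solution is strictly positive or identically zero.
\end{lemma}

\begin{lemma}[Quasiregular structure {\cite[Chapters 3, 5 and 16]{AIM09}}]\label{lem:qr}
Let $h$ be a non-constant solution of $\dv(a\nabla h)=0$ in a disc, and define $\tilde h$ by $\nabla\tilde h=a\nabla^\perp h$. Then $F=h+i\tilde h$ is the composition of a holomorphic function with a quasiconformal map. The level sets of $h$ and the set $\{\nabla h=0\}$ have measure zero. On a disc where $F$ is injective, every $\mH^1_{\rm loc}$-solution of the Beltrami equation satisfied by $F$ is a holomorphic function of $F$.
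\end{lemma}

\begin{lemma}[Boundary Harnack principle \cite{CFMS81,DS20}]\label{lem:BHP}
Let $h$ and $h_0>0$ solve $\dv(a\nabla h)=0$ in a half-disc and vanish on its diameter. Then $h/h_0$ extends continuously to the open diameter.
\end{lemma}

The last lemma is usually stated for $h>0$. In general, $h$ is locally a difference of two such solutions.

\section{Non-degeneracy for general potentials}\label{sec:PF}

We use Lemma~\ref{lem:simplex} to transport $\cQ$ to a space $\cD\subset\mH^1(S_N)$. The transported potential still depends only on the product of its arguments. By the closed graph theorem, the form norm is equivalent to the $\mH^1$-norm. Hence the spectrum is discrete and
\begin{equation}\label{eq:bounded}
|\mathfrak v(u,\phi)|\le C\norm u_{\mH^1}\norm\phi_{\mH^1}.
\end{equation}
On real functions $\mathfrak v$ is both symmetric and Hermitian, hence real. So the ground-state space is spanned by real functions.

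Put $\omega=1$ in the local case and $\omega=\beta^{-(x_1+\dots+x_N)}$ in the non-local case. For real $u\in\cD$, the quotient $u/\omega$ has equal traces on the glued faces. Thus $u_\pm\in\cD$, and $F(u/\omega)\phi\in\cD$ for bounded $\phi\in\cD$ and bounded Lipschitz $F$. Truncation at $\pm k\omega$ shows that bounded functions are dense in $\cD$.

\begin{lemma}[Logarithmic estimate]\label{lem:log}
Let $u\ge0$ be a ground-state and let $\phi\in\cD$ be real and bounded. Set $u_\epsilon=u+\epsilon\omega$ and $\phi_\epsilon=\phi u/u_\epsilon$. Then, uniformly in $\epsilon>0$,
\[
\norm{\phi\nabla\log u_\epsilon}_{\mL^2}+\norm{\phi_\epsilon}_{\mH^1}\le C\norm\phi_{\mH^1}.
\]
\end{lemma}

\begin{proof}
Write $\xi=\nabla\log u_\epsilon$ and $t=\epsilon\omega/u_\epsilon\in(0,1]$, and let $\zeta$ be the constant vector $\nabla\log\omega$. Since $\phi_\epsilon=(1-t)\phi$ and $\nabla t=t(\zeta-\xi)$,
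\begin{equation}\label{eq:phieps}
\norm{\phi_\epsilon}_{\mH^1}\le C\norm\phi_{\mH^1}+\norm{\phi\xi}_{\mL^2}.
\end{equation}
Test the eigenvalue equation, with eigenvalue $\lambda$, against $\phi^2/u_\epsilon\in\cD$. We have $\nabla u=u_\epsilon(\xi-t\zeta)$ and $u\cdot\phi^2/u_\epsilon=\phi_\epsilon\phi$, so
\[
\int(\xi-t\zeta)\cdot(2\phi\nabla\phi-\phi^2\xi)=\lambda\int\phi_\epsilon\phi-\mathfrak v(\phi_\epsilon,\phi).
\]
By \eqref{eq:bounded} and \eqref{eq:phieps}, this gives $\norm{\phi\xi}_{\mL^2}^2\le C\norm\phi_{\mH^1}(\norm\phi_{\mH^1}+\norm{\phi\xi}_{\mL^2})$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PF}]
Let $u\ge0$ be a non-zero ground-state. By Lemma~\ref{lem:log} with $\phi\in C_c^\infty(S_N)$, the gradient of $\log u_\epsilon$ is bounded in $\mL^2_{\rm loc}(S_N)$. Poincar\'e's inequality then bounds $\iint|\log u_\epsilon(x)-\log u_\epsilon(y)|^2$ on compact subsets, uniformly in $\epsilon$. Letting $\epsilon\downarrow0$ shows that $u>0$ a.e.

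Now let $u$ be any real ground-state. Since $u_+u_-=0$, we have $\mathfrak a(u_+,u_-)=0$, so $u_+$ and $u_-$ lie in the ground-state space. By the first paragraph, one of them vanishes. Thus every real ground-state has a strict sign a.e. No two such functions are orthogonal, which proves uniqueness.

Suppose that the positive ground-state $u$ vanishes q.e.\ on $Y\subset\overline{S_N}$. The functions in $\cD$ with this property form a closed, hence weakly closed, subspace. It contains all the $\phi_\epsilon$ of Lemma~\ref{lem:log}. These are bounded in $\mH^1$ and converge a.e.\ to $\phi$, so the subspace contains $\phi$. By density it is all of $\cD$. Antisymmetry gives the statement on $\overline{I_N}$, and the last assertion follows because $C_c^\infty(S_N)\subset\cD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Clearly $\lambda_1(\Gamma)\le\lambda_1(\Gamma')$, with equality if $\cQ'=\cQ$. Conversely, if equality holds, the ground-state on $\cQ$ belongs to $\cQ'$. The last paragraph of the preceding proof also applies to traces vanishing a.e.\ on $\Gamma_N'\cap\partial S_N$, and it gives $\cQ'=\cQ$.
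\end{proof}

\section{Upper bounds for one and two particles}\label{sec:upper}

Throughout this section $v\in\mathcal V$, $w\in\mathcal W$ and $0<\theta\le\pi$.

\subsection{Removing the potentials}
Let $\varphi$ be the ground-state of $H_1^{|\alpha|}(v,0)$. Points have positive capacity in one dimension, so by Theorem~\ref{thm:PF} we can take $\varphi>0$ on $[0,1]$. Up to an energy shift, the substitution $\psi=\varphi g$ turns the one-particle form into $\int\varphi^2|g'|^2$ on $\mH^1_{\hat\alpha}(I)$.

For $N=1$, the ground-states therefore solve a real second-order ordinary differential equation. They have isolated zeros, and the multiplicity is at most two. If it equals two, then a real solution with $g(0)=1$ satisfies the boundary condition, which forces $\theta=\pi$. This gives the upper bounds in the first row of Theorem~\ref{thm:main}.

For $N=2$, let $\Sigma=\{x<y<x+1\}\subset\R^2$ and $\tau(x,y)=(y,x+1)$. In the coordinates $s=x+y$ and $r=y-x$,
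\[
\Sigma=\R\times(0,1),\qquad\tau(s,r)=(s+1,1-r),
\]
so $M=\Sigma/\tau$ is a M\"obius strip. We call a function \emph{equivariant} if $g\circ\tau=\ee^{i\theta}g$.

\begin{lemma}[Weighted problem]\label{lem:weight}
There is a $\tau$-invariant weight $\sigma$ on $\R^2$, bounded above and below by positive constants, with the following property. After division by a positive function, the ground-states of $H_2^\alpha(v,w)$ are the minimizers of
\begin{equation}\label{eq:rayleigh}
\lambda=\min\frac{\int_M\sigma|\nabla g|^2}{\int_M\sigma|g|^2}
\end{equation}
among equivariant functions $g$ of finite energy that vanish on $\partial\Sigma$.
\end{lemma}

\begin{proof}
Let $\mathfrak b$ be the form of $-\Delta+v(x)+v(y)+w(x,y)+w(y,x)$ on $\mH^1(I_2)$, without antisymmetry. Write the interaction as $F\mapsto\int W_0F+W\cdot\nabla F$ with real $W_0,W\in\mL^q$ and $q>2$; see \cite[Section 3.2]{Cor25}. Put $\Phi=\varphi\otimes\varphi$. Multiplication by $\Phi$ maps $\mH^1(\T^2)$ onto $\mH^1_{|\alpha|}(I_2)$, and
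\[
\mathfrak b(\Phi h,\Phi h)=\int\Phi^2|\nabla h|^2+\Phi^2W\cdot\nabla|h|^2+c|h|^2,\qquad c=(\mathrm{const}+W_0)\Phi^2+W\cdot\nabla\Phi^2\in\mL^{2q/(q+2)}.
\]
Choose a non-negative symmetric ground-state $\omega$ of $\mathfrak b$ on $\mH^1_{|\alpha|}(I_2)$, with energy $e$. Lemma~\ref{lem:harnack}, applied to $\omega/\Phi$ on the torus, shows that $\omega$ and $1/\omega$ are bounded.

For bounded $g\in\mH^1_{\hat\alpha}(I_2)$, testing the equation for $\omega$ against $\omega|g|^2$ gives
\[
\mathfrak b(\omega g,\omega g)-e\norm{\omega g}_{\mL^2}^2=\int\omega^2|\nabla g|^2.
\]
Multiplication by $\omega$ is a bijection between the bounded elements of $\mH^1_{\hat\alpha}(I_2)$ and those of $\mH^1_\alpha(I_2)$. These are dense, so the identity extends the bijection to the whole spaces. Finally, extend $\sigma=\omega^2$ periodically and $g$ quasi-periodically to $\R^2$. Antisymmetric functions $g$ correspond to equivariant functions on $\Sigma$ that vanish on $\partial\Sigma$.
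\end{proof}

Let $E$ be the space of minimizers in \eqref{eq:rayleigh}, together with $0$. The real and imaginary parts of its elements are continuous solutions of
\begin{equation}\label{eq:pde}
\dv(\sigma\nabla h)+\lambda\sigma h=0\quad\text{in }\Sigma.
\end{equation}
On every small disc of $\R^2$, this equation has a solution $h_*$ bounded above and below by positive constants. Dividing by $h_*$ gives $\dv(\sigma h_*^2\nabla(h/h_*))=0$. By Lemma~\ref{lem:qr}, a non-zero solution of \eqref{eq:pde} thus vanishes only on a null set. We refer to this as unique continuation. In particular, ground-states are non-zero a.e.

\begin{lemma}[Boundary values]\label{lem:bv}
There are an open interval $J\subset\{r=0\}$ of length less than $2$ and a positive function $g_0$ on a half-disc over $J$ such that, for every $g\in E$, the quotient $g/g_0$ has continuous boundary values $\partial g$ on $J$. If $g\neq0$, then $\partial g$ does not vanish identically on any subinterval.
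\end{lemma}

\begin{proof}
Take a small disc centered on $\{r=0\}$, and $h_*$ as above. Let $h_0$ be a positive solution of $\dv(\sigma h_*^2\nabla h_0)=0$ in the upper half-disc that vanishes on the diameter, and put $g_0=h_*h_0$. The first claim is Lemma~\ref{lem:BHP}.

Suppose that $\partial g=0$ on a subinterval $J'$, and let $h$ be the real or imaginary part of $g/h_*$. For $\delta>0$, the solutions $\delta h_0\pm h$ are non-negative near each point of $J'$. Their extensions by zero across $J'$ are therefore subsolutions in the disc with diameter $J'$. Letting $\delta\downarrow0$, we find that the extension of $h$ by zero is a solution. So $h=0$ there by Lemma~\ref{lem:qr}, and $g=0$ by unique continuation.
\end{proof}

\subsection{A competitor of rank one}
Let $\mathbb S$ be the unit sphere of $\C^d$, with its geodesic distance. Note that $\dist(z,\ee^{it}z)=t$ for $0\le t\le\pi$. For a map $f$ from a planar set to $\mathbb S$, let $\mu_1(f)\ge\mu_2(f)$ be the singular values of its differential. Thus $|\nabla f|^2=\mu_1(f)^2+\mu_2(f)^2$.

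\begin{lemma}[Collapsing onto a curve]\label{lem:collapse}
Let $\Sigma'=\R\times[\delta,1-\delta]$, let $f:\Sigma'\to\mathbb S$ be smooth and equivariant, and let $\epsilon>0$. There are a closed $\tau$-invariant set $A\subset\Sigma'$ and an equivariant Lipschitz map $\tilde f:\Sigma'\to\mathbb S$ such that $\tilde f=f$ outside $A$,
\begin{equation}\label{eq:gain}
|\nabla\tilde f|^2\le|\nabla f|^2-\mu_2(f)^2+\epsilon^2\quad\text{a.e.\ on }A,
\end{equation}
and one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $A=\Sigma'$.
\item $\theta>\pi/2$, and there are $\ell<2\theta$ and a simple curve $\gamma:\R\to\Sigma'$ such that $\gamma(t+\ell)=\tau^2\gamma(t)$, the curve $f\circ\gamma$ is $1$-Lipschitz, and $A$ contains the part of $\Sigma'$ below $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the distance on $\Sigma'$ defined by the Riemannian metric $|df|^2+\epsilon^2(ds^2+dr^2)$. A real function $\phi$ that is $1$-Lipschitz for $D$ satisfies
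\begin{equation}\label{eq:lip}
|\nabla\phi|^2\le\mu_1(f)^2+\epsilon^2\quad\text{a.e.}
\end{equation}
Put $\ell=\min_xD(x,\tau^2x)$. Equivariance gives $D(x,\tau x)\ge\theta$, and also $\ell\ge2\theta$ if $\theta\le\pi/2$.

A polygonal path from $x$ to $\tau^kx$ projects to a closed walk in a finite graph embedded in $M$. This walk splits into simple closed curves and edges traversed back and forth. A simple closed curve in a M\"obius strip has homotopy class $0$, $\pm1$ or $\pm2$, and the classes add up to $k$. Hence
\begin{equation}\label{eq:classes}
D(x,\tau^kx)\ge|k|\min\{\theta,\ell/2\}\quad\text{for all }k,\qquad D(x,\tau^kx)\ge\theta\quad\text{for odd }k.
\end{equation}

Suppose first that $\ell\ge2\theta$. Fix $x_0$ and set $\phi(x)=\inf_{k\in\Z}\{D(x,\tau^kx_0)+k\theta\}$. This is finite by \eqref{eq:classes}, is $1$-Lipschitz for $D$, and satisfies $\phi\circ\tau=\phi+\theta$. So $\tilde f=(\ee^{i\phi},0,\dots,0)$ gives (a), by \eqref{eq:lip}.

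Suppose now that $\ell<2\theta$, so that $\theta>\pi/2$. Take a path realizing $\ell$, parametrize it by $D$-arclength, and extend it by $\gamma(t+\ell)=\tau^2\gamma(t)$. By \eqref{eq:classes}, every subarc is minimizing, that is, $D(\gamma(t),\gamma(t'))=|t-t'|$. In particular, $\gamma$ is simple.

The curves $\gamma$ and $\tau\gamma$ are disjoint. Otherwise periodicity would give $\gamma(t')=\tau^k\gamma(t)$ with $k$ odd and $|t-t'|\le\ell/2<\theta$, contrary to \eqref{eq:classes}. Exchanging them if necessary, we may assume that $\gamma$ is the lower curve. Let $A^-$ be the part of $\Sigma'$ on or below $\gamma$. Then $\tau A^-$ is the part on or above $\tau\gamma$, so it is disjoint from $A^-$. Put $A=A^-\cup\tau A^-$.

The function $\phi(x)=\inf_{t\in\R}\{D(x,\gamma(t))+t\}$ is $1$-Lipschitz for $D$, with $\phi(\gamma(t))=t$ and $\phi\circ\tau^2=\phi+\ell$. Define $\tilde f=f\circ\gamma\circ\phi$ on $A^-$, extend it to $\tau A^-$ by equivariance, and set $\tilde f=f$ elsewhere. These definitions agree on $\gamma$ and $\tau\gamma$, so $\tilde f$ is Lipschitz and equivariant. Since $f\circ\gamma$ is $1$-Lipschitz, $|\nabla\tilde f|\le|\nabla\phi|$ a.e.\ on $A^-$. Now \eqref{eq:lip} gives \eqref{eq:gain}.
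\end{proof}

\subsection{The bound for two particles}
The next proposition gives the upper bounds in the second row of Theorem~\ref{thm:main}.

\begin{proposition}[Multiplicity bound]\label{prop:two}
Let $d=\dim E$. Assume that $d\ge2$, and that $d\ge3$ if $\theta=\pi$. Then $\theta>\pi/2$ and $(d-1)\pi\le2\theta$.
\end{proposition}

\begin{proof}
Let $\bg=(g_1,\dots,g_d)$ be any basis of $E$, and put $f=\bg/|\bg|$ where $\bg\ne0$.

\emph{Step 1: $\mu_2(f)$ does not vanish a.e.\ on any disc where $\bg\ne0$.}
Let $V$ be the real span of the real and imaginary parts of the $g_j$. If $\theta<\pi$, then $E\cap\overline E=\{0\}$ and $\dim V=2d$. If $\theta=\pi$, then $\dim V=d$. In both cases $\dim V\ge3$.

Suppose that $\mu_2(f)=0$ a.e.\ on such a disc. After shrinking it, we can choose linearly independent $h_0,h_1,h_2\in V$ with $h_0>0$ on its closure. The ratios $k_j=h_j/h_0$ solve $\dv(\sigma h_0^2\nabla k_j)=0$, and they are non-constant by unique continuation. They are smooth functions of $f$, so $\nabla k_2=\kappa\nabla k_1$ a.e.\ for some real function $\kappa$.

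The maps $F_j=k_j+i\tilde k_j$ of Lemma~\ref{lem:qr} then satisfy $dF_2=\kappa\,dF_1$, and so solve the same Beltrami equation. On a smaller disc, $F_2=\Theta\circ F_1$ with $\Theta$ holomorphic. As $\Theta'\circ F_1=\kappa$ is real, $\Theta'$ is a real constant. Hence $h_0,h_1,h_2$ are linearly dependent on that disc, contrary to unique continuation.

\emph{Step 2: approximation.}
Let $\Sigma_n=\R\times[1/n,1-1/n]$. Let $\chi_n(r)=\chi_n(1-r)$ be the piecewise linear cut-off that vanishes outside $\Sigma_n$ and equals one for $2/n\le r\le1-2/n$. By Hardy's inequality, $\chi_n\bg\to\bg$ in $\mH^1(M)$.

By mollification, $\bg$ can be approximated on $\Sigma_n$, uniformly and in $\mH^1$, by smooth equivariant maps $\mathbf z_n$. Since $2d>2$, a small generic perturbation makes $\mathbf z_n$ nowhere zero. Put $f_n=\mathbf z_n/|\mathbf z_n|$ and $\rho_n=\chi_n|\mathbf z_n|$. We take the approximation so accurate that $\rho_nf_n\to\bg$ in $\mH^1(M)$.

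Apply Lemma~\ref{lem:collapse} to $f_n$ with $\epsilon=1/n$, obtaining $A_n$ and $\tilde f_n$. The components of $\rho_n\tilde f_n$ are admissible in \eqref{eq:rayleigh}, and $|\nabla(\rho f)|^2=|\nabla\rho|^2+\rho^2|\nabla f|^2$ for sphere-valued $f$. Therefore \eqref{eq:gain} gives
\[
\int_{A_n/\tau}\sigma\rho_n^2\mu_2(f_n)^2\le\int_M\sigma|\nabla(\rho_nf_n)|^2-\Big(\lambda-\frac1{n^2}\Big)\int_M\sigma\rho_n^2\longrightarrow0.
\]
On a closed disc in $\Sigma$ where $\bg\ne0$, we have $f_n\to f$ in $\mH^1$ and $\rho_n\to|\bg|$ uniformly. By Step 1, \emph{no disc is contained in $A_n$ for infinitely many $n$}. So alternative (b) holds for large $n$, with curves $\gamma_n$ and periods $\ell_n<2\theta$. In particular, $\theta>\pi/2$.

\emph{Step 3: the length of the boundary.}
By Lemma~\ref{lem:bv}, $f$ extends continuously to the points of $J$ where $\partial\bg\ne0$. Let $b_1<\dots<b_K$ be such points, and put $b_{K+1}=\tau^2b_1$. We claim that
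\begin{equation}\label{eq:length}
\sum_{j=1}^K\dist\big(f(b_j),f(b_{j+1})\big)\le2\theta.
\end{equation}
Take small disjoint half-discs $B_j$ centered at $b_j$ on which $\bg\ne0$, with $B_{K+1}=\tau^2B_1$. In Step 2 we may also require $|f_n-f|\le1/n$ on $B_j\cap\Sigma_n$. For large $n$, the curve $\gamma_n$ meets every $B_j$. Otherwise $B_j$ would lie below $\gamma_n$ for infinitely many $n$, and $A_n$ would contain a fixed disc.

Follow a segment in $B_j$ from $b_j$ until it first meets $\gamma_n$, at $\gamma_n(t_j)$. For $j=K+1$, use the translate of the first segment. These segments are disjoint cross-cuts of the region between $\{r=0\}$ and $\gamma_n$. By the Jordan curve theorem, $t_1<\dots<t_{K+1}=t_1+\ell_n$. Since $f_n\circ\gamma_n$ is $1$-Lipschitz, the distances between the consecutive points $f_n(\gamma_n(t_j))$ add up to at most $\ell_n$. Letting $n\to\infty$ and then shrinking the half-discs proves \eqref{eq:length}.

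\emph{Step 4: choice of the basis.}
By Lemma~\ref{lem:bv}, we can choose $p_1<\dots<p_{d-1}$ in $J$ at which $\partial\bg\ne0$. Change the basis so that $\partial g_1(p_j)=0$ for all $j$. Then choose $q_j\in J$ with $\partial g_1(q_j)\ne0$ and $p_1<q_1<\dots<p_{d-1}<q_{d-1}$.

Apply \eqref{eq:length} at these points to the basis $(g_1,\delta g_2,\dots,\delta g_d)$. The first component of $f$ vanishes at each $p_j$, and its modulus at each $q_j$ tends to one as $\delta\downarrow0$. So each of the $2(d-1)$ distances tends to $\pi/2$, and $(d-1)\pi\le2\theta$.
\end{proof}

\section{Degenerate ground-states}\label{sec:examples}

Let $0<\theta\le\pi$. If $\theta=\pi$, all operators below are real, and we work with real Hilbert spaces and put $\K=\R$. Otherwise we put $\K=\C$.

\subsection{Stable multiplicities}
Let $A_n$ be self-adjoint operators on a Hilbert space, uniformly bounded below. Let $A$ be a semibounded self-adjoint operator with compact resolvent on a closed subspace $\mathcal K$. We write $A_n\to A$ if $(A_n+c)^{-1}\to(A+c)^{-1}\oplus0$ in norm for large $c$. By the resolvent identity, this implies $A_n+U\to A+U$ for bounded self-adjoint $U$ preserving $\mathcal K$, uniformly for $U$ in bounded sets.

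\begin{definition}[Stability]
Let $\cU$ be a finite-dimensional real space of bounded self-adjoint operators preserving $\mathcal K$. We call $A$ \emph{$(m,\cU)$-stable} if $A\ge0$, its kernel has dimension $m$, and every Hermitian form on that kernel is the restriction of the form of some $U\in\cU$.
\end{definition}

This is the transversality condition of \cite{CdV88}, and the next lemma is a version of the argument given there.

\begin{lemma}[Persistence]\label{lem:stable}
If $A_n\to A$ and $A$ is $(m,\cU)$-stable, then for large $n$ there is $U_n\in\cU$ such that $A_n+U_n$ is $(m,\cU)$-stable.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $\ker A$. Set
\[
B_n(U)=c^{-1}-(A_n+U+c)^{-1},\qquad B(U)=c^{-1}-\big((A+U+c)^{-1}\oplus0\big).
\]
For small $U$ and large $n$, the compressions of these operators to $(\ker A)^\perp$ are uniformly positive. Let $F_n(U)$ and $F(U)$ be their Schur complements on $\ker A$. Then $F_n$ is continuous, $F_n\to F$ uniformly near $0$, and $F(U)=\Lambda U+O(\norm U^2)$ with $\Lambda U=c^{-2}PUP$.

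Restrict $U$ to a subspace that $\Lambda$ maps bijectively onto the self-adjoint operators on $\ker A$. For every small ball in this subspace, $U\mapsto U-\Lambda^{-1}F_n(U)$ maps the ball to itself once $n$ is large. Brouwer's theorem gives $U_n\to0$ with $F_n(U_n)=0$. Then $B_n(U_n)$, and hence $A_n+U_n$, is non-negative with an $m$-dimensional kernel. This kernel converges to $\ker A$, and the spanning condition is open.
\end{proof}

\subsection{Two limits of non-interacting operators}
Put
\[
X=\{x\in\R^N:x_1<\dots<x_N<x_1+1\},\qquad\tau(x)=(x_2,\dots,x_N,x_1+1),\qquad X_L=X\cap L^{-1}\Z^N.
\]
The quotient $X/\tau$ is the space of $N$-point subsets of $\T$. On functions $\psi:X_L\to\K$ with $\psi\circ\tau=\ee^{i\theta}\psi$, normed in $\ell^2(X_L/\tau)$, define
\[
(\mathsf H\psi)(x)=2N\psi(x)-\sum_{y\in X_L,\ |y-x|=1/L}\psi(y).
\]
By ordering the particles, $\mathsf H$ is the $N$-fermion operator associated with the one-particle form $\sum_{j=1}^L|g_{j+1}-g_j|^2$, where $g_{L+1}=\hat\alpha^{-1}g_1$.

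\begin{lemma}[Limits]\label{lem:limits}
\begin{enumerate}[label=(\alph*)]
\item There are real $v_n\in C_c^\infty(I)$ with $H_N^\alpha(v_n,0)\to H_N^{\hat\alpha}(0,0)$.
\item Let $J_1<\dots<J_L$ be disjoint closed intervals in $I$. There are real unit vectors $e_j$ supported in $J_j$ and real $v_\epsilon\in C_c^\infty(I)$ such that $\epsilon^{-1}H_N^\alpha(v_\epsilon,0)\to\mathsf H$ as $\epsilon\downarrow0$. Here $\mathsf H$ acts on $\bigwedge^N\operatorname{span}\{e_j\}$, with $e_j$ representing the site $j/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By functional calculus, $A_n\to A$ is equivalent to norm convergence of $\ee^{-A_n}$ to $\ee^{-A}\oplus0$. The $N$-particle semigroup is the exterior power of the one-particle semigroup, so it suffices to treat $N=1$. Since the limiting resolvent is compact, it is enough to show that $(A_n+1)^{-1}F_n$ converges strongly to the expected limit whenever $F_n\rightharpoonup F$ in $\mL^2$.

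Let $\varphi>0$ be smooth on $[0,1]$ and constant near each endpoint, with $\varphi(0)=|\alpha|\varphi(1)$. For $v=\varphi''/\varphi$, the substitution $\psi=\varphi g$ turns the form of $H_1^\alpha(v,0)$ into $\int\varphi^2|g'|^2$ on $\mH^1_{\hat\alpha}(I)$.

For (a), choose such functions $\varphi_n$ with $\varphi_n=1$ on $[1/n,1]$ and with $\varphi_n^{\pm1}$ uniformly bounded. The solutions $g_n$ of the resolvent equations are bounded in $\mH^1$. We can thus pass to the limit in the weak formulation, and $\varphi_ng_n$ converges in $\mL^2$ to the required function.

For (b), let $\chi\ge0$ be smooth and positive exactly in the interiors of the $J_j$, with $\int_{J_j}\chi=1$. Let $a>0$ be smooth and constant near each endpoint, with $a(0)=|\alpha|^2a(1)$. We require that $\int1/a=1$ over each of the $L$ gaps between consecutive intervals on $\T$. Put $\varphi_\epsilon^2=\chi+\epsilon a$ and $e_j=\sqrt\chi\,1_{J_j}$. The resolvent equation reads
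\[
\int(a+\epsilon^{-1}\chi)g_\epsilon'\overline{\zeta'}+\int\varphi_\epsilon^2g_\epsilon\overline\zeta=\int F_\epsilon\varphi_\epsilon\overline\zeta,\qquad\zeta\in\mH^1_{\hat\alpha}(I).
\]
Taking $\zeta=g_\epsilon$ shows that $g_\epsilon$ is bounded in $\mH^1$ and that $\int\chi|g_\epsilon'|^2=O(\epsilon)$. A subsequence therefore converges weakly in $\mH^1$ and uniformly to a function $g$ with a constant value $g_j$ on each $J_j$. For $\zeta$ constant on each $J_j$, we get $\int ag'\overline{\zeta'}+\int\chi g\overline\zeta=\int F\sqrt\chi\,\overline\zeta$. So $ag'$ is constant across each gap, and $(g_j)$ solves the lattice resolvent equation with data $\int e_jF$. This determines $g$, and $\varphi_\epsilon g_\epsilon\to\sum_jg_je_j$ in $\mL^2$.
\end{proof}

\subsection{One and two particles}\label{sec:small}
For $N=1$ and $\theta=\pi$, take $\varphi$ as in the preceding proof. Put $c=\pi/\int_I\varphi^{-2}$ and $v=\varphi''/\varphi-c^2\varphi^{-4}$. With $\psi=\varphi g$ and $t=c\int_0^x\varphi^{-2}$, the form becomes $c\int_0^\pi(|\partial_tg|^2-|g|^2)\,dt$ on antiperiodic functions. It is non-negative and has a two-dimensional kernel.

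Now let $N=2$ and $\theta>\pi/2$, and assume first that $|\alpha|=1$. Take $v=0$ and an even periodic interaction $w(x-y)$. On $\Sigma$, the operator is $2(-\partial_s^2-\partial_r^2+w(r))$. Let $\nu_j$ and $u_j$ be the Dirichlet eigenvalues and real eigenfunctions of $-\partial_r^2+w$ on $(0,1)$, so that $u_j(1-r)=(-1)^{j-1}u_j(r)$. The equivariant eigenfunctions are
\[
\ee^{i\kappa s}u_j(r),\qquad\kappa\in\theta+(j-1)\pi+2\pi\Z,
\]
with energies $2(\kappa^2+\nu_j)$.

If $w$ is a smooth symmetric barrier around $r=1/2$ whose height grows from $0$ to $\infty$, then $\nu_2-\nu_1$ moves continuously from $3\pi^2$ towards $0$. So we can arrange that $\nu_2-\nu_1=\pi(2\theta-\pi)$. The ground-state space then has the basis
\[
\ee^{i\theta s}u_1,\ \ee^{i(\theta-\pi)s}u_2\quad\text{if }\theta<\pi,\qquad\qquad u_1\cos\pi s,\ u_1\sin\pi s,\ u_2\quad\text{if }\theta=\pi.
\]

In the first case, the two squared moduli and the real and imaginary parts of the mixed product are linearly independent on $S_2$. In the second case, so are the six pairwise products. After subtracting the ground-state energy, the operator is therefore stable with respect to a finite-dimensional space of smooth pair potentials $w(x,y)$. Lemmas~\ref{lem:limits}(a) and~\ref{lem:stable} now give the multiplicities $2$ and $3$ for every value of $|\alpha|$.

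\subsection{A lattice model for three or more particles}
From now on $N\ge3$ and $m\ge2$. The \emph{pairs} of $x\in X$ are the subsets $\{x_i,x_j\}\subset\T$ with $i\ne j$. A \emph{lattice pair potential} is a function $x\mapsto\sum_{i<j}u(\{x_i,x_j\})$ on $X_L$, with $u$ real. These form a space $\cU_L$, which contains the constants.

\begin{proposition}[Stable lattice degeneracy]\label{prop:lattice}
For large $L$ there is $U\in\cU_L$ such that $\mathsf H+U$ is $(m,\cU_L)$-stable.
\end{proposition}

Fix $n$ with $(n-1)\theta>\pi$. Then $0$ lies in the interior, relative to $\K$, of the convex hull of $1,\ee^{i\theta},\dots,\ee^{i(n-1)\theta}$. So these numbers span $\K$ over $\R$, and there are $p_k>0$ with
\begin{equation}\label{eq:cancel}
\sum_{k=0}^{n-1}p_k\ee^{ik\theta}=0.
\end{equation}

Choose points $o_1,\dots,o_m\in X$. For $a<b$ and $0\le k<n$, choose a polygonal arc $P_{abk}\subset X$ from $o_a$ to $\tau^ko_b$. Subdivide so that every arc has at least three edges, and so that all edges are \emph{short}: their length is less than a quarter of the smallest distance in $\T$ between two particles along the arcs. Perturb the vertices so that the coordinates of the $o_a$ and of the inner vertices of the arcs are algebraically independent over $\mathbb Q$.

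Let $G$ be the union of all $\tau$-translates of the arcs. Since $N\ge3$, distinct edges of $G$ meet only at common vertices. Let $Z\supset G$ be the set of $x\in X$ each of whose pairs is a pair of some point of $G$. Call a point of $G$ \emph{clean} if it is not a vertex and shares no pair with any other point of $Z/\tau$.

\begin{lemma}[Pairs determine the graph]\label{lem:pairs}
Modulo $\tau$, the set $Z\setminus G$ is finite, and all but finitely many points of $G$ are clean.
\end{lemma}

\begin{proof}
Fix representatives of the edges modulo $\tau$, and let $d^e\in\R^N$ be the difference of the endpoints of $e$. Up to an integer, each $d_i^e$ is the difference of two of the independent coordinates, and these two coordinates determine $(e,i)$. So the $d_i^e$ are pairwise non-proportional polynomials of degree one in algebraically independent numbers.

Lifted to $\R^2$, the pairs of points of $G$ form a locally finite union of segments. These are the integer translates of the projections of the edges $e$ to two coordinates $(i',j')$, and they have slopes $d_{j'}^e/d_{i'}^e$. Prescribing one segment for each pair of coordinates defines a subset of $Z$ that is empty, a point or a segment. Modulo $\tau$, finitely many such sets cover $Z$.

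Consider one of these sets that is a segment, with direction $\delta$. Each ratio $\delta_j/\delta_i$ is a slope of some edge $e(i,j)$. For three distinct indices, the product $(\delta_j/\delta_i)(\delta_l/\delta_j)(\delta_i/\delta_l)$ equals one. By unique factorization, the numerator of each of the three slopes must cancel against the denominator of another. So the three edges coincide, and a single edge $e$ serves all pairs.

Since $e$ is short, its $N$ coordinates sweep out disjoint arcs of $\T$, each injectively. For $x$ in our segment, every $x_i$ thus determines a point of $e$. Any two of these points agree, because $\{x_i,x_j\}$ is a pair of a point of $e$. Hence $x\in G$, which proves the first claim.

The slopes belonging to different triples $(e,i',j')$ are distinct, and different integer translates of one projection are disjoint. So the planar segments meet in only finitely many points modulo $\Z^2$. Each projection is injective on its edge, and the second claim follows.
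\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
\emph{Step 1: discretization.}
Let $G_L=\{L^{-1}\lfloor Lx\rfloor:x\in G\}$, which lies in $X_L$ for large $L$. By algebraic independence, no point of an edge has two rational coordinates. So each edge gives a nearest-neighbor path in $G_L$ along which every coordinate is monotone. Let $\cF$ be the set of $x\in X_L$ each of whose pairs is a pair of some point of $G_L$. By compactness of $Z/\tau$, the set $\cF$ lies in any given neighborhood $\{\dist(\cdot,Z)<\eta\}$ once $L$ is large.

Let $y^*$ be a clean point on an edge $e$, and put $y=L^{-1}\lfloor Ly^*\rfloor$. We claim that there is a ball $B$ around $y^*$, independent of $L$, such that for large $L$:
\begin{enumerate}[label=(\roman*)]
\item $\cF\cap B$ lies on the lattice path of $e$;
\item on $\cF$, the indicator function of the $\tau$-orbit of $y$ coincides with an element of $\cU_L$.
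\end{enumerate}
Indeed, if $B$ is small, cleanness and compactness show that every pair of a point $x\in\cF\cap B$ occurs, in the same coordinates, on the lattice path of $e$. By monotonicity, the times at which the $i$-th coordinate of this path equals $x_i$ form an interval. These $N$ intervals intersect pairwise, so they have a common point. This proves (i).

For (ii), take a pair of $y$ that includes the coordinates changed by the steps entering and leaving $y$. No other point of the path has this pair. By cleanness and compactness, every point of $\cF$ with this pair lies in $B$ modulo $\tau$. So (ii) follows from (i).

\emph{Step 2: the effective matrix.}
Choose a clean point $z^*_{abk}$ on each arc $P_{abk}$. Removing their $\tau$-orbits from $G$ leaves a disjoint union of stars. The star $T_a$ containing $o_a$ has the ends $z^*_{abk}$ for $b>a$ and $\tau^{-k}z^*_{bak}$ for $b<a$. Choose a clean point $r_a^*\in T_a$. Let $z_{abk}$ and $r_a$ be the corresponding lattice points, and let $\cY$ be the union of their orbits.

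Consider walks in $\cF$ that start at $r_a$ and stop at their next visit to $\cY$. By Lemma~\ref{lem:pairs} and (i), such a walk stays near $T_a$ when $L$ is large: to leave, it would have to follow a lattice path through one of the ends. So it stops at $r_a$, at some $z_{abk}$, or at some $\tau^{-k}z_{bak}$. Each of these ends is reached by such a walk in $G_L$.

Let $\mathsf A\ge1$ be the compression of $\mathsf H+1$ to functions supported in $\cF$, and let $S$ be its Schur complement on the functions supported in $\cY$. The Neumann series gives
\[
S_{yy'}=(2N+1)\delta_{yy'}-\sum_{j\in\Z}\ee^{ij\theta}\sum_{\text{walks}}(2N+1)^{1-\text{length}},
\]
where the walks run in $\cF$ from $y$ to $\tau^jy'$, have positive length, and have no inner point in $\cY$. Consequently $S_{r_ar_b}=0$ for $a\ne b$. For $z=z_{abk}$,
\[
S_{zr_a}=-c_z,\qquad S_{zr_b}=-c_z'\ee^{ik\theta},\qquad\text{with }c_z,c_z'>0,
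\]
and $S_{zr_l}=0$ for $l\notin\{a,b\}$.

\emph{Step 3: tuning the diagonal.}
For $z=z_{abk}$, put $t_z=p_k/(c_zc_z')$. Let $S^0$ be the matrix of the form
\[
\sum_{z=z_{abk}}t_z^{-1}\big|\psi(z)-t_z\big(c_z\psi(r_a)+c_z'\ee^{ik\theta}\psi(r_b)\big)\big|^2.
\]
It is non-negative, and its kernel is parametrized by the $m$ numbers $\psi(r_a)$. On the kernel, the forms $|\psi(y)|^2$ with $y\in\cY$ span all the forms $|\psi(r_a)|^2$ and $\operatorname{Re}(\ee^{ik\theta}\overline{\psi(r_a)}\psi(r_b))$, and hence all Hermitian forms. So $S^0$ is stable with respect to the real diagonal matrices.

The $(z,r)$-entries of $S^0$ equal those of $S$. Its $(z,z)$-block is diagonal, and by \eqref{eq:cancel} so is its $(r,r)$-block. Let $D$ be the diagonal matrix with entries $\delta^{-1/2}$ at the $r_a$ and $\delta^{1/2}$ at the $z_{abk}$. Up to a real diagonal matrix, $DSD$ equals $S^0+\delta K$, where $K$ is the $(z,z)$-block of $S$. For small $\delta$, Lemma~\ref{lem:stable} makes this matrix stable by adding a real diagonal matrix.

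Congruence by $D$ preserves stability with respect to diagonal matrices. So $S+U'$ is stable for some real diagonal $U'$, which by (ii) we may regard as an element of $\cU_L$. Undoing the Schur complement, we see that $\mathsf A+U'$ is non-negative and that restriction to $\cY$ identifies its kernel with that of $S+U'$. By (ii) again, $\mathsf A+U'$ is $(m,\cU_L)$-stable.

\emph{Step 4: confinement.}
Let $W(x)$ be the number of pairs of $x$ that are not pairs of points of $G_L$. Then $W\in\cU_L$ is non-negative and vanishes exactly on $\cF$. Hence $\mathsf H+1+U'+tW\to\mathsf A+U'$ as $t\to\infty$, and Lemma~\ref{lem:stable} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The first column follows from Theorem~\ref{thm:PF}. The other upper bounds, and the non-vanishing for $N\le2$, were proved in Section~\ref{sec:upper}. The examples of Section~\ref{sec:small} show that these bounds are attained by smooth potentials.

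It remains to treat $N\ge3$ and $\theta\ne0$. Take $L$ and $U$ from Proposition~\ref{prop:lattice}. The points $2^{j-L-2}$, $1\le j\le L$, have pairwise distinct non-zero differences modulo $1$. Let $J_j$ be intervals around them, so short that the sets $J_j-J_k$ with $j\ne k$ are pairwise disjoint modulo $1$.

For each function $u$ defining a lattice pair potential, we can then choose a smooth, even, $1$-periodic function $w_u$ equal to $\frac12u(\{j/L,k/L\})$ on $J_j-J_k$. We make this choice linear in $u$. Functions in $\bigwedge^N\operatorname{span}\{e_j\}$ are supported where the particles occupy distinct intervals. So the operator $W_u=\sum_{i\ne j}w_u(x_i-x_j)$ preserves this space and acts on it as the lattice pair potential defined by $u$.

Let $u$ define $U$. By Lemma~\ref{lem:limits}(b),
\[
\epsilon^{-1}H_N^\alpha(v_\epsilon,0)+W_u\to\mathsf H+U.
\]
For small $\epsilon$, Lemma~\ref{lem:stable} gives $u'$ such that $\epsilon^{-1}H_N^\alpha(v_\epsilon,0)+W_{u'}$ is non-negative with an $m$-dimensional kernel. Therefore $H_N^\alpha(v_\epsilon,\epsilon w_{u'}(x-y))$ has a ground-state of multiplicity exactly $m$.\qed

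\end{document}
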